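# Exponentially small thresholds for Fock-space delocalization in the perturbed XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulchandani, Huse and Gopalakrishnan proposed that a local perturbation carrying a Jordan-Wigner string destroys the eigenstates of the XX chain at a strength $\epsilon$ that is exponentially small in the length $L$. Their numerical evidence could not exclude a power law. We prove the exponential law, with explicit exponents, once the levels are made generic by weak random shifts that preserve integrability. For independent shifts, the first Fock states delocalize at $\epsilon=e^{-\mathsf GL/\pi+o(L)}\approx1.3385^{-L}$, where $\mathsf G$ is Catalan's constant. Typical eigenstates are localized below $1.335^{-L}$ and delocalized above $1.165^{-L}$. The threshold for hybridization remains exponential for free-fermion shifts, which leave the many-body levels strongly correlated. The sharp exponent follows from an exact determinant for the absolute sum of the matrix elements out of any Fock state.

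## I. Introduction

### A. Thresholds to delocalization

A classical integrable system keeps most of its invariant tori under a weak enough perturbation. For $L$ quantum spins, one may ask how strong a perturbation must be before the eigenstates stop resembling those of the integrable model, which we call Fock states. This threshold $\epsilon_c(L)$ is expected to vanish as $L\to\infty$. The question is how fast.

Bulchandani, Huse and Gopalakrishnan (BHG) [1], building on the theory of quantum dots [2], identified two scenarios. A perturbation that changes few quantum numbers should give a power law. One that rearranges extensively many should give an exponential. Their main example of the second kind was the XX chain with a perturbation that is odd in the fermions. Exact diagonalization for $L\le13$ suggested $\epsilon_c\propto1.32^{-L}$, but neither this nor their study of the matrix elements was conclusive. Here we establish the exponential scaling for this example.

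### B. Matrix elements and resonances: overview

Later work on $\epsilon_c(L)$ in integrable chains has remained largely numerical; see Ref. [3] for a recent account. More is known about the statistics of matrix elements [4]. In the XX chain they are Boltzmann weights of Gaudin's lattice Coulomb gas [5], whose partition functions also give Shannon and stabilizer entropies of critical chains [6,7]. Those results sum over both initial and final states. We need the sum over final states at a fixed initial state, for which we know of no earlier formula.

The idea that this absolute sum counts resonances is Levitov's criterion [8]. It is widely used for Rosenzweig-Porter ensembles [9], and the golden-rule estimator of BHG is a version of it. Rigorous results for those ensembles [10] rely on independent matrix elements. In our problem the whole perturbation contains only $2L$ random numbers.

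### C. The perturbed XX chain: a model with generic levels

On a ring, let $H=H_{\rm XX}+H_{\rm sh}+W$, with $W=\epsilon V$, $\epsilon=e^{-\lambda L}$, and

$$H_{\rm XX}=\sum_j\big(e^{i\theta}\sigma_j^+\sigma_{j+1}^-+{\rm h.c.}+g\sigma_j^z\big),\qquad V=\sum_j(x_j\sigma_j^x+y_j\sigma_j^y)\sigma_{j+1}^z .$$

We take $L$ to be a multiple of four and $x_j,y_j$ to be independent standard Gaussians. BHG used odd $L$ and uniform couplings.

The Fock states $a$ are Slater determinants of plane waves, with energies $E_a$ and total momenta $P_a$. The momenta lie in $\Lambda_+=\frac{2\pi}L(\mathbb Z+\frac12)$ for even particle number and in $\Lambda_-=\frac{2\pi}L\mathbb Z$ for odd. If $b$ has one more particle than $a$, translation invariance gives

$$V_{ba}=\hat v(P_a-P_b)\,X_{ba},\qquad X=\sigma_1^x\sigma_2^z .$$

All other nonzero elements follow by Hermiticity. The $\hat v(P)$ are independent circular Gaussians with $\mathbb E|\hat v|^2=2L$. With probability $1-O(1/L)$,

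$$L^{-1}\le|\hat v(P)|^2\le4L\ln L\quad\text{for all }P. \tag{1}$$

We work on this event, where $\|W\|\le L^C\epsilon$. Throughout, $C$ and $c$ denote positive constants independent of $L$.

The term $H_{\rm sh}$ makes the spectrum generic. It is diagonal in the Fock basis, so it changes no eigenstate or matrix element, and it replaces $E_a$ by $\zeta_a$. Let the $\xi$'s be independent standard Cauchy variables, and fix $\nu>0$, which may be arbitrarily small. We consider two choices.

1. *Independent shifts:* $\zeta_a=E_a+\nu\xi_a$. This implements the assumption of independent energy denominators made in Refs. [1,2].
2. *Free-fermion shifts:* $\zeta_a=E_a+\nu\xi_\pm+\frac\nu L\sum_{k\in a}\xi_k$, with $\pm$ the parity of $a$. The $2^L$ levels then depend on only $2L+2$ random numbers.

### D. From localization to delocalization: a summary

Let $\psi$ run over the exact eigenstates of $H$, and set

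$$I_a=\sum_\psi|\psi_a|^4,\qquad \bar I=2^{-L}\sum_a\mathbb EI_a .$$

Thus $\bar I$ is the mean inverse participation ratio in the Fock basis. The *Néel state* is the Fock state in which every second momentum is occupied. Define

$$\kappa=\frac{\mathsf G}\pi=0.2915\ldots,\qquad\kappa_1=\kappa-\frac1{300},\qquad\kappa_2=\frac12\ln\frac e2=0.1534\ldots$$

**Theorem 1.** *For independent shifts, as $L\to\infty$:*

*(a) If $\lambda>\kappa$, then $\mathbb EI_a\ge1-e^{-cL}$ for every Fock state.*

*(b) If $\kappa_1<\lambda<\kappa$, the Néel state has $\mathbb EI_a\le e^{-cL}$, while $\bar I\ge1-e^{-cL}$.*

*(c) If $0<\lambda<\kappa_2$, then $\bar I\to0$.*

**Theorem 2.** *For free-fermion shifts, $\bar I\to1$ if $\lambda>\frac12\ln2$. If $0<\lambda<\kappa_2$, then $\bar I\le1-c$ for large $L$.*

Parts (a) and (b) hold for all couplings obeying (1), with $\mathbb E$ taken over the shifts. The other statements also average over the couplings.

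In both models a power-law threshold is excluded. Parts (a) and (b) locate the first delocalization exactly on the exponential scale. They also reveal a regime in which special Fock states have decayed while typical ones have not. The fit $1.32^{-L}$ of BHG lies inside our bracket for typical states.

Section II proves a general resonance criterion. Section III evaluates the matrix elements and deduces (a) and (b). Section IV proves (c), and the Appendix proves Theorem 2.

## II. A resonance criterion in Fock space

In this section $W$ is any Hermitian matrix with zero diagonal, and the shifts are independent. Write $w_a=\sum_b|W_{ab}|$.

**Proposition.** *Suppose that, for some $0<\delta\le\frac12$,*

$$\max_a\sum_b|W_{ab}|\,w_b\le e^{-\delta L}. \tag{2}$$

*If $w_a\le e^{-\delta L}$, then $\mathbb EI_a\ge1-e^{-cL}$. If $w_a\ge e^{\delta L}$, then $\mathbb EI_a\le e^{-cL}$.*

### A. Spectral averaging

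Condition (2) implies $\|W\|\le e^{-\delta L/2}$ and $w_b\le2^{L/2}$. Let $H^{(a)}$ be $H$ with the state $a$ deleted. For real $E$, put

$$f=|a\rangle-(H^{(a)}-E)^{-1}W|a\rangle .$$

This is an eigenvector when $\zeta_a=\zeta(E)\equiv E-\langle a|W|f\rangle$. Moreover $\zeta'(E)=\|f\|^2=|\psi_a|^{-2}$. Changing variables from $\zeta_a$ to $E$ gives

$$\mathbb E\sum_\psi|\psi_a|^2F(\psi)=\int dE\;\mathbb E\big[\rho_a(\zeta(E))\,F(f/\|f\|)\big], \tag{3}$$

where $\rho_a\le1/\pi\nu$ is the density of $\zeta_a$.

The spectral measure of $a$ has mean $\zeta_a$ and variance at most one. Hence, for $0\le F\le1$, the region $|E-E_a|>\Omega$ contributes at most $C/\Omega$ to (3).

### B. Localization

We use fractional moments [11], with exponent $\beta=1-1/L$. Deleting states one at a time expresses $f_b$ as a sum over self-avoiding paths from $a$ to $b$. Each step contributes an element of $W$ and a diagonal Green function in which all earlier states have been deleted.

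We average over the energies in the order visited, using

$$\sup_x\mathbb E|\zeta_c-x|^{-\beta}\le CL,\qquad x^\beta\le e^2(x+e^{-2L}).$$

The result is

$$\mathbb E|f_b|^\beta\le\sum_{n\ge1}(M^n)_{ab},\qquad M_{ab}=CL\big(|W_{ab}|+e^{-2L}\big). \tag{4}$$

This remains true if further states are deleted. By (2), the row sums of $M^2$ are at most $CL^2e^{-\delta L}$. Separating even and odd powers,

$$\sum_{n\ge1}\sum_b(M^n)_{ab}\le CL^2(w_a+e^{-\delta L}),\qquad \sum_{n\ge2}\sum_b(M^n)_{ab}\le CL^3e^{-\delta L}(1+w_a). \tag{5}$$

Now $1-\|f\|^{-2}\le\sum_{b\ne a}|f_b|^\beta$. Equation (3) with $F=1-|\psi_a|^2$ therefore gives

$$1-\mathbb EI_a\le C/\Omega+C\Omega L^2(w_a+e^{-\delta L}).$$

Taking $\Omega=e^{\delta L/2}$ proves the first claim.

### C. Delocalization

The mechanism is resonant delocalization [12]. We implement it by comparing the number of resonances with the normalization of the eigenvector. Let $K=\Omega=e^{\delta L/8}$.

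For $b\ne a$, let $f^{(b)}$ be the vector $f$ computed with $b$ also deleted. Let $u$ be the analogous vector based at $b$, with $a$ deleted. Neither depends on $\zeta_b$, and

$$f=f^{(b)}+f_bu,\qquad f_b=\frac{-T_b}{\zeta_b-E+\langle b|W|u\rangle},\qquad T_b=\langle b|W|f^{(b)}\rangle .$$

Suppose that $\|f^{(b)}\|\le3K$ and $\|u\|\le2$. On a set of $\zeta_b$ of length $|T_b|$ we have $1\le|f_b|\le2$. On that set $\|f\|\le7K$, so $|\psi_b|^2\ge1/49K^2$. Also $\zeta_b$ and $\zeta(E)$ lie within unit distance of $E$. For $|E-E_a|\le\Omega$, both of their densities thus exceed $c(\Omega+L)^{-2}$.

The supposition holds whenever $\|f\|\le K$ and $\|u\|\le2$. Equation (3) with $F=\sum_{b\ne a}|\psi_b|^2\le1$ then yields

$$\int_{|E-E_a|\le\Omega}dE\sum_b\mathbb E\big[|T_b|\,;\ \|f\|\le K,\ \|u\|\le2\big]\le CK^2(\Omega+L)^4 .$$

The sum over $b$ is at least

$$\frac12\sum_b|W_{ab}|\Big[\mathbb P(\|f\|\le K)-\mathbb P(\|u\|>2)-\mathbb P\big(|T_b-W_{ba}|>\tfrac12|W_{ab}|\big)\Big].$$

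By (4), $\mathbb E|T_b-W_{ba}|^\beta\le\sum_{n\ge2}(M^n)_{ab}$. Markov's inequality, (2) and (5) then bound the two subtracted sums by $CL^3e^{-\delta L}(1+w_a)$. For $w_a\ge e^{\delta L}$ we obtain

$$\int_{|E-E_a|\le\Omega}\mathbb P(\|f\|\le K)\,dE\le\frac{CK^2(\Omega+L)^4}{w_a}+C\Omega L^3e^{-\delta L}.$$

This is exponentially small. Equation (3) with $F=|\psi_a|^2$ bounds $\mathbb EI_a$ by a constant times this integral, plus $C/\Omega+K^{-2}$. This proves the second claim. ∎

## III. Matrix elements of the Jordan-Wigner string

### A. Reduction to a Coulomb gas

Each of $\Lambda_\pm$ generates a basis of Slater determinants for the whole Hilbert space. Let $U_{ab}$ be the overlaps between the two bases, and set

$$R(a)=\sum_b|U_{ab}|.$$

Shifting all momenta by $\pi/L$ exchanges the bases. So $R$ depends only on the occupation pattern $s=(s_1,\dots,s_L)$, with $s_j=+1$ for occupied modes and $-1$ otherwise.

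The operator $X$ is a product of three site Majorana operators. In either basis, each of these has $L$ entries of modulus $L^{-1/2}$ per row and column. Hence $X=X^{-1}$ changes any $\ell^p$ norm by at most a factor $L^{3/2}$. Since $X$ reverses parity, the Fock coefficients of $X|a\rangle$ are its coefficients in the other basis. Therefore

$$L^{-3/2}R(a)\le\sum_b|X_{ab}|\le L^{3/2}R(a),\qquad\sum_b|X_{ab}|^4\le L^6\sum_b|U_{ab}|^4. \tag{6}$$

Let $\Phi_{mx}=L^{-1/2}e^{imx}$. Here $m$ runs over half-integers with $|m|<L/2$, and $x$ over the $2L$ momenta in $[0,2\pi)$. The two blocks $\Phi_\pm$ of this matrix are unitary. Expressing its columns in the $\Lambda_+$ basis shows that $|U_{ab}|=|\det\Phi_S|$ for $S=(\Lambda_+\setminus a)\cup b$. By Vandermonde's formula,

$$\det\Phi_S=L^{-L/2}\prod_{x<y\in S}2i\sin\frac{y-x}2. \tag{7}$$

The fourth power of (7) has frequencies below $2L$ in each variable. Its lattice sum therefore equals Dyson's circular integral, giving the known value [5–7]

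$$2^{-L}\sum_{a,b}|U_{ab}|^4=\frac{(2L-1)!!}{L^L}\le\sqrt2\,e^{-2\kappa_2L}. \tag{8}$$

### B. A determinant for the row sums

Let $p=2\pi m/L\in(-\pi,\pi)$, and define the $L\times L$ matrix

$$h_{jj'}=\frac1L\sum_p\tan(p/4)\,e^{ip(j'-j)} .$$

It is Hermitian and antisymmetric, with $\|h\|<1$. Regarding $s$ as a diagonal matrix, we claim that

$$R(a)=\frac{\det(1+sh)}{\det(1+h)}. \tag{9}$$

Give weights $u_j\ge0$ to the points of $\Lambda_+$ and weight one to those of $\Lambda_-$. Collect all $2L$ weights in a diagonal matrix $D$. The determinants (7) share a common phase, so de Bruijn's formula [13] gives

$$Z(u)\equiv\sum_aR(a)\prod_{j\notin a}u_j=\big|{\rm Pf}(\Phi DJD\Phi^T)\big|,\qquad J_{xy}={\rm sgn}(y-x).$$

A geometric sum shows that the columns of $\Phi^\dagger$ are eigenvectors of $J$, with eigenvalues $-i\cot(p/4)$. Reversing their sign on $\Lambda_-$ gives the remaining eigenvectors, with eigenvalues $i\tan(p/4)$.

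Decompose $D\Phi^\dagger$ into these two families and conjugate by $\Phi_+$. Since $\Phi^T$ and $\Phi^\dagger$ differ by a permutation of columns,

$$Z^2=2^{-L}\big|\det\big[(1+u)h^{-1}(1+u)-(1-u)h(1-u)\big]\big| .$$

With $r=(1-u)/(1+u)$, the right side is a constant times $\det(1+u)^2\,|\det(1-rh)\det(1+rh)|$. The last two determinants are equal by transposition. They are positive because they are real and $\|rh\|<1$. Thus

$$Z\propto\det\big[(1+h)+u(1-h)\big].$$

Expanding by rows and using $R=1$ for the filled state proves (9).

The average of $\det(1+sh)$ over $s$ is one. We use the integrals

$$\int_0^{\pi/4}\!\ln(1+\tan x)\,dx=\tfrac\pi8\ln2,\quad\int_0^{\pi/4}\!\ln(1-\tan x)\,dx=\tfrac\pi8\ln2-\mathsf G,\quad\int_0^{\pi/2}\!\ln(1+\tan x)\,dx=\tfrac\pi4\ln2+\mathsf G .$$

They recover Gaudin's value for the mean,

$$2^{-L}\sum_aR(a)=\frac1{\det(1+h)}=e^{(2\kappa-\frac12\ln2)L+O(\ln L)}\le e^{0.237L}\quad(L\text{ large}). \tag{10}$$

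For the Néel pattern, $s$ couples $p$ only to $p\pm\pi$. Multiplying the $2\times2$ blocks gives

$$R_N=\prod_{0<p<\pi}\frac{1+\tan(p/2)}{1+\tan(p/4)}=e^{\kappa L+O(\ln L)}. \tag{11}$$

### C. The largest row sums

Let $\ell(a)$ count the neighboring pairs with $s_j=s_{j+1}$ around the ring. We show that

$$R(a)\le R_N\,e^{-0.027\,\ell(a)}. \tag{12}$$

In particular, the Néel pattern is the maximizer. The proof uses reflection positivity.

Integrate $\tan(p/4)e^{ipd}/(1+e^{ipL})$ around the strip $|{\rm Re}\,p|<\pi$. For $0<d<L$ this gives

$$h_{j,j+d}=-i(-1)^d\mu(d),\qquad\mu(d)=\frac1\pi\int_{-\infty}^\infty\frac{e^{-td}\,dt}{(1+e^{-tL})\cosh(t/2)} .$$

Remove the signs $(-1)^d$ by a diagonal conjugation. Cut the ring into halves and number each half outward from the cut. Then

$$s+h=\begin{pmatrix}-Y_1&-iB\\ iB&Y_2\end{pmatrix},\qquad Y_1=-s_{\rm left}+h_0,\quad Y_2=s_{\rm right}+h_0 .$$

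Here $h_0$ is a diagonal block of $h$, and $B_{jj'}=\mu(j+j'-1)$. The integral representation shows that $B$ is positive semidefinite. With the Hermitian matrices $Z_i=B^{1/2}Y_i^{-1}B^{1/2}$,

$$\det(1+sh)=\Big|\det Y_1\det Y_2\sum_n{\rm tr}\big(\wedge^nZ_1\,\wedge^nZ_2\big)\Big| .$$

This is the modulus of an inner product. The Cauchy-Schwarz inequality gives

$$R(s_{\rm left},s_{\rm right})^2\le R(s_{\rm left},-s_{\rm left})\,R(-s_{\rm right},s_{\rm right}).$$

The function $R$ is also invariant under cyclic shifts. The chessboard estimate [14] applies to any cyclically invariant function of an even number of cells that obeys this inequality. It bounds the function by the geometric mean, over the cells, of its values on the configurations generated by repeatedly reflecting one cell.

Take cells of two modes. An antialigned cell generates the Néel pattern. An aligned cell generates the pattern $++--$, whose row sum we call $R_4$. One of the two partitions into cells has a fraction at least $\ell/L$ of aligned cells. So (12) follows once we show $R_4\le e^{-0.027L}R_N$.

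For $0<p<\pi/2$, let $h_1,\dots,h_4$ be the eigenvalues of $h$ at $p-\pi$, $p-\frac\pi2$, $p$, $p+\frac\pi2$. The corresponding $4\times4$ blocks of $\det(1+sh)$ for the two patterns are

$$D_N=(1-h_1h_3)(1-h_2h_4),\qquad D_4=1-\tfrac12(h_1+h_3)(h_2+h_4)+h_1h_2h_3h_4 .$$

The addition formulas for tangents give

$$\frac{D_4}{D_N}=1-\frac{\sqrt2-1}{4\cos(p/2)\cos(\pi/4-p/2)}<0.897 .$$

There are $L/4$ blocks, and $0.897^{1/4}<e^{-0.027}$. This proves (12).

### D. Application to the perturbed chain

By (1) and (6), $w_a=\epsilon R(a)L^{O(1)}$. It remains to check (2).

At most $2e^{0.5624L}$ states have $\ell\le L/4$. Since $X$ is unitary, the Cauchy-Schwarz inequality bounds their contribution to $\sum_b|X_{ab}|$ by $\sqrt2\,e^{0.2812L}$. Using (12) for the other states,

$$\sum_b|X_{ab}|R(b)\le\sqrt2\,e^{0.2812L}R_N+L^{3/2}R_N^2e^{-0.00675L}\le L^Ce^{2\kappa_1L}.$$

Hence (2) holds whenever $\lambda>\kappa_1$. In this range the Proposition says that $a$ is localized if $\epsilon R(a)$ is exponentially small, and delocalized if it is exponentially large.

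Equations (11) and (12) now give Theorem 1(a) and the claim about the Néel state. By (10) and Markov's inequality, $\epsilon R(a)$ is exponentially small for all but an exponentially small fraction of states. This completes (b). ∎

## IV. Delocalization of typical states

### A. A lower bound from unitarity

Fix constants $K$, $\Omega$ and $n_0$. Put $\eta=L\epsilon^2/K$ and $G=(H-E-i\eta)^{-1}$. The spectral theorem gives $I_a\le\frac\eta\pi\int|G_{aa}|^2dE$ and $\frac\eta\pi\int\sum_b|G_{ab}|^2dE=1$. Thus

$$1-I_a\ge\frac\eta\pi\int dE\sum_{b\ne a}|G_{ab}|^2. \tag{13}$$

As in kinetic theory [15], ladder terms should dominate the right side. The usual difficulty is to bound the rest of the perturbation series at times of order $\epsilon^{-2}$. We avoid it by showing that the ladder terms give a lower bound, and that they already add up to one.

Take $|E-E_a|\le\Omega$. Averaging $G$ over a Cauchy variable sets that variable to $-i$ [16]. The full average is therefore $\mathcal G=(H_{\rm XX}+W-E-i\eta-i\nu)^{-1}$. Define

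$$d_b=E_b-E-i\nu,\qquad\rho_b=\frac\nu{\pi|d_b|^2},\qquad\Gamma_b=\pi\sum_{b'}|W_{bb'}|^2\rho_{b'} .$$

The Neumann series in $W$ gives

$$\mathcal G_{bb}^{-1}=d_b+O(L^C\epsilon^2),\qquad\gamma_b\equiv-{\rm Im}\,\mathcal G_{bb}^{-1}-\nu=\eta+\Gamma_b+O(L^C\epsilon^3),$$

$$\mathcal G_{bb'}=-\frac{W_{bb'}}{d_bd_{b'}}+\mathcal E_{bb'}\qquad(b\ne b'). \tag{14}$$

The rows and columns of $\mathcal E$ have $\ell^2$ norm $O(L^C\epsilon^2)$.

Introduce the single-site scattering amplitudes

$$\tau_b=\frac{\nu(\xi_b+i)}{1+\nu(\xi_b+i)\mathcal G_{bb}} .$$

They are independent and have mean zero. Direct integration gives $t_b\equiv\mathbb E|\tau_b|^2=\nu/(\gamma_b|\mathcal G_{bb}|^2)$. Both $t_b$ and $|\tau_b|$ are at most $L^C/\eta$.

The functions $\phi_S=\prod_{b\in S}\tau_b/\sqrt{t_b}$ are orthonormal. Bessel's inequality gives

$$\mathbb E|G_{ab}|^2\ge\sum_S|F(S,b)|^2,\qquad F(S,b)=\mathbb E\big[\bar\phi_SG_{ab}\big]. \tag{15}$$

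We keep only sets $S$ that contain $a$ and $b$ and have $n+1$ elements, with $1\le n\le n_0$.

### B. Reduction to paths

Choose $\delta>0$ with $\lambda+\delta<\kappa_2$. Call $S$ *weakly coupled* if $|\mathcal G_{bb'}|\le\eta e^{-\delta L}$ for all distinct $b,b'\in S$. For such a set, averaging over the shifts outside $S$ leaves the convergent multiple-scattering series

$$\mathcal G_{ab}+\sum_{m\ge1}(-1)^m\sum\mathcal G_{ab_1}\tau_{b_1}\mathcal G_{b_1b_2}\cdots\tau_{b_m}\mathcal G_{b_mb}.$$

The $b_j$ lie in $S$, and consecutive ones are distinct. Only sequences that visit all of $S$ survive the projection onto $\phi_S$.

The leading sequences are the paths $\mathbf b=(b_0,\dots,b_n)$ from $a$ to $b$ that visit each state of $S$ once. Inserting the leading terms of (14), they contribute, up to a common phase, the sum of

$$A_{\mathbf b}=\prod_{j=0}^n\Big(\frac{\pi\rho_{b_j}}{\eta+\Gamma_{b_j}}\Big)^{1/2}\prod_{j=1}^nW_{b_{j-1}b_j}.$$

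We measure errors in the norm $\big(\eta\sum_{S,b}|F(S,b)|^2\big)^{1/2}$. For any fixed tree on $n+1$ vertices rooted at $a$, summing successively over its leaves gives

$$\eta\sum\prod_{\rm vertices}t_b\prod_{\rm edges}|\mathcal G_{bb'}|^2\le L^C .$$

This holds because each off-diagonal row or column of $\mathcal G$ has squared norm at most $L^C\eta$.

Every nonleading sequence contains a spanning tree of $S$ and at least one further off-diagonal factor. Each such factor, with its accompanying $\tau$, costs at most $L^Ce^{-\delta L}$. There are at most $(n+1)^m$ sequences of length $m$, so together they have norm $O(L^Ce^{-\delta L})$. The same tree bound shows that the corrections in (14) contribute $O(L^C\epsilon)$.

The squared amplitudes define a Markov chain:

$$\frac\eta\pi|A_{\mathbf b}|^2=\rho_a\,p_{b_0b_1}\cdots p_{b_{n-1}b_n}\,\frac\eta{\eta+\Gamma_{b_n}},\qquad p_{bb'}=\frac{\pi\rho_{b'}|W_{bb'}|^2}{\eta+\Gamma_b}. \tag{16}$$

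At a state $b$, the chain stops with probability $\eta/(\eta+\Gamma_b)$.

### C. Exceptional paths and interference

By (1), $p_{bb'}\le C\ln L\,|X_{bb'}|^2$. The matrix $|X_{bb'}|^2$ is doubly stochastic, and defines a reference chain that we start from a uniformly random state. After averaging over $a$, we may neglect any family of paths with reference probability $O(L^{-1/2})$. There are two such families.

The first consists of paths that intersect themselves or are not weakly coupled. Given the past, this requires a step into a set of at most $N=L^C\epsilon^{-2}e^{2\delta L}$ states. A step from $b$ does so with probability at most $(N\sum_{b'}|X_{bb'}|^4)^{1/2}$. By (6) and (8), the mean of this is at most $L^Ce^{(\lambda+\delta-\kappa_2)L}$.

The second consists of paths for which the differences $P_{b_i}-P_{b_j}$, $i\ne j$, are not all distinct. Each step must then hit one of $O(1)$ prescribed momenta. Let $q_P(b)$ be the probability of stepping from $b$ to momentum $P$, and let $X_j$ be the translates of $X$. Parseval's identity and translation invariance give

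$$\sum_Pq_P(b)^2=\frac1L\sum_j\Big|\frac1L\sum_i\langle b|X_{i+j}X_i|b\rangle\Big|^2 .$$

For $j\ne0$, the Pauli strings $X_{i+j}X_i$ with different pairs $\{i,i+j\}$ are trace-orthogonal. The right side therefore has mean at most $3/L$, which gives the required $O(L^{-1/2})$.

We now restrict (15) to weakly coupled sets with distinct momentum differences. After replacing $F$ by $\sum A_{\mathbf b}$, we may drop the weak-coupling condition again. This costs at most $n!$ times the weight of the first family.

Different edges within a remaining set carry different coefficients $\hat v(P)$. Their phases are independent and uniform, while all other factors in $A_{\mathbf b}$ depend only on moduli. Averaging over these phases removes the interference between different paths.

Let $\mathcal N$ be the number of steps before the chain (16) stops. We have shown that

$$1-\bar I\ge2^{-L}\sum_a\mathbb E\int_{|E-E_a|\le\Omega}dE\,\rho_a\,{\rm Prob}_a(1\le\mathcal N\le n_0)-o(1). \tag{17}$$

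### D. Summing the weights

Start the chain with weights $\rho_a$. The expected number of visits to $b$ is then $\rho_b(\eta+\Gamma_b)/\eta$, as substitution into the balance equation confirms. Hence

$$\sum_a\rho_a\langle\mathcal N\rangle_a=\sum_b\rho_b\Gamma_b/\eta .$$

Since $\Gamma_b\le\|Wb\|^2/\nu$ and $\mathbb E\|Wb\|^2=2L\epsilon^2$, the paths with $\mathcal N>n_0$ have total weight at most $CK/n_0$.

For $\mathcal N=0$ we need a lower bound on $\Gamma_a$. Locality gives

$$\sum_b|X_{ab}|^2(E_a-E_b)^2\le\|[H_{\rm XX},X]\|^2\le C. \tag{18}$$

So at least half of the weight $|X_{ab}|^2$ lies on states with $\rho_b\ge c_\Omega>0$. Thus $\Gamma_a/\eta$ exceeds $c_\Omega K$ times a convex combination of the variables $|\hat v(P)|^2/L$. By Jensen's inequality,

$$\mathbb E\frac\eta{\eta+\Gamma_a}\le\mathbb E\frac1{1+c_\Omega K|\hat v|^2/L},$$

which is independent of $L$ and vanishes as $K\to\infty$.

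Finally, $\int\rho_a\,dE=1$. Sending $L$, $n_0$, $K$ and $\Omega$ to infinity in that order, the right side of (17) tends to one. This proves Theorem 1(c). ∎

## V. Conclusion

We have proved that an exponentially weak local perturbation delocalizes the eigenstates of the XX chain with independently shifted levels. The first delocalization occurs at the exponent $\mathsf G/\pi$, and starts from the Néel pattern in momentum space. With free-fermion shifts, a finite fraction of the weight hybridizes at an exponentially small coupling.

Two questions remain open. The first is the exact exponent for typical states, which we only bracket between $\kappa_2$ and $\kappa_1$. The mean row sum (10) grows as $1.267^L$, but already delocalized states may also drive the decay of typical ones. Our bounds do not decide whether this change sharpens as a function of $\epsilon/\epsilon_c$, and they concern eigenstates rather than level statistics.

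The second is whether the shifts can be removed. The results of Sec. III A–C hold for the bare chain. Its eigenstates, however, depend on exponentially small spacings between sums of cosines, which we do not control.

## Appendix: Correlated levels

We prove Theorem 2, with free-fermion shifts throughout.

### 1. Localization

Fix $a$, and put $\omega_b=\zeta_b-\zeta_a$ and $\omega_0=2^{-L}L^{-3}$. Each $\omega_b$ with $b\ne a$ has density at most $CL$. So all of them exceed $\omega_0$ in modulus, with probability $1-O(L^{-2})$.

The matrix $W$ connects only states of opposite parity. For such a pair, one of the two differences has bounded density conditionally on the other. On the states other than $a$, define

$$Q=|\omega|^{-1/2}W|\omega|^{-1/2},\qquad q=\sum_b|W_{ab}|^2/|\omega_b| .$$

On the above event, $\mathbb E\,{\rm tr}\,Q^2\le L^C2^L\epsilon^2$ and $\mathbb Eq\le L^C\epsilon^2$. For $\lambda>\frac12\ln2$, both $\|Q\|$ and $q/\omega_0$ therefore tend to zero in probability.

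If $\|Q\|\le\frac14$ and $|E-\zeta_a|\le\omega_0/2$, the operator $|\omega|^{-1/2}(H^{(a)}-E)|\omega|^{-1/2}$ has an inverse of norm at most four. The vector $f$ of Sec. II then obeys

$$|\langle a|W|f\rangle|\le4q,\qquad\|f\|^2-1\le16q/\omega_0 .$$

By continuity, the eigenvalue equation $E-\zeta_a=\langle a|W|f\rangle$ has a root in this interval. Hence $I_a\ge\|f\|^{-4}\to1$ in probability.

### 2. Hybridization

We bound each term of (13), now with $\eta=L\epsilon^2$. The method is complexification of the parameters, in the spirit of Herman [17].

Take $a$ even and $b$ odd; the other case is identical. Use $\zeta_a,\zeta_b$ as variables in place of $\xi_+,\xi_-$. Continue $\xi_k$ into the upper half-plane if $k$ is occupied in $a$ or $b$, and into the lower half-plane otherwise.

All the $\zeta$'s and $\xi_\pm$ then have nonpositive imaginary parts. So $G_{ab}/[(\xi_+-i)(\xi_--i)]$ is bounded and analytic. Its mean square is at least its squared modulus at $\xi_k=\pm i$, and the denominator supplies the Cauchy densities of $\xi_\pm$. For $|E-E_a|\le1$ and $|E_a-E_b|\le C$, we obtain

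$$\mathbb E|G_{ab}|^2\ge c\int_{|\zeta_a-E|,\,|\zeta_b-E|\le\eta}d\zeta_a\,d\zeta_b\,|\tilde G_{ab}|^2. \tag{A1}$$

In $\tilde G$, every other state $b'$ is damped at the rate $\nu d(b')/L$. Here $d(b')\ge1$ is its Hamming distance from whichever of $a,b$ has the same parity.

Eliminating these states by a convergent Neumann series gives

$$\tilde G_{ab}=\frac{-T_{ab}}{(\zeta_a-E-i\eta-\Sigma_a)(\zeta_b-E-i\eta-\Sigma_b)-T_{ab}T_{ba}},$$

$$|\Sigma_a|\le\frac L\nu\sum_{b'\ne b}\frac{|W_{ab'}|^2}{d(b')}+L^C\epsilon^3,\qquad|T_{ab}|,|T_{ba}|\le|W_{ab}|+L^C\epsilon^3,$$

and similarly for $\Sigma_b$.

Draw the couplings, and draw the pair $(a,b)$ with probability $2^{-L}|X_{ab}|^2$. By (6), (8), (18) and Markov's inequality, the following hold together with probability at least $\frac12$, for large $C$ and $L$:

- $|E_a-E_b|\le C$, and both $\|Wa\|^2$ and $\|Wb\|^2$ are at most $C\eta$;
- $\eta|X_{ab}|^2/C\le|W_{ab}|^2\le\eta^2$;
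- the rows $a$ and $b$ of $|X|^4$ each sum to at most $e^{-\kappa_2L}$.

Choose $\alpha>0$ so that a Hamming ball of radius $\alpha L$ has at most $e^{\kappa_2L/2}$ points. By the last condition and the Cauchy-Schwarz inequality, states with $d(b')<\alpha L$ contribute $o(\eta)$ to the self-energies. The others contribute $O(\eta)$. For these pairs, therefore, $|\tilde G_{ab}|\ge c|T_{ab}|/\eta^2$.

It remains to compare $T$ with $W$, at fixed $\zeta_a-E$ and $\zeta_b-E$. Even intermediate states have propagators that are independent of $b$ and bounded by $L/\nu$. For odd $b'$ the propagator, set to zero at $b'=b$, is

$$i\int_0^\infty dt\;e^{-it(\zeta_b-E-i\eta+E_{b'}-E_b)}\big(e^{-t\nu d(b')/L}-\delta_{bb'}\big).$$

Expand the last bracket in characters $\chi(b')\chi(b)$ of the hypercube. Its coefficients are the difference of two product measures, and have total variation at most $Le^{-t\nu/L}$.

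Each propagator is thus a mixture, of total mass at most $L^2/\nu$, of a phase in $b'$ times a phase in $b$. The term of $T_{ab}$ with $n$ propagators consequently has $\ell^2$ norm in $b$ at most $\|W\|^{n+1}(L^2/\nu)^n$. Hence

$$\sum_b|T_{ab}-W_{ab}|^2\le L^C\epsilon^4 .$$

Inserting these bounds into (A1) and (13), and summing over the selected pairs,

$$1-\bar I\ge\frac c\eta\Big(2^{-L}\,\mathbb E\sum_{\rm selected}|W_{ab}|^2-L^C\epsilon^4\Big)\ge c'>0 .\qquad∎$$
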